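\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.1cm]{geometry}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\g}{\mathfrak g}
\newcommand{\V}{\mathbb V}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\title{$G$-complete reducibility and the exceptional groups\\ in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group of type $E_6$, $E_7$ or $E_8$ in odd bad characteristic. We find all conjugacy classes of simple subgroups of rank two which are not $G$-completely reducible, and all classes of non-simple semisimple subgroups with this property and no factor $A_1$. With earlier work, this completes the classification of semisimple subgroups without factors $A_1$ in the exceptional groups in every odd characteristic. In characteristic $3$, the group $E_8$ has two-parameter families of subgroups of types $A_2$ and $A_2A_2$.

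We also prove a conjecture of Litterick, Stewart and Thomas: in any connected reductive group $G$ in odd characteristic, the product of two commuting connected $G$-completely reducible subgroups is $G$-completely reducible. The condition on the characteristic is optimal.
\end{abstract}

\section{Introduction and results}

Let $G$ be a connected reductive group over an algebraically closed field $K$ of characteristic $p>0$. Following Serre, a closed subgroup is \emph{$G$-completely reducible} ($G$-cr) if every parabolic subgroup containing it has a Levi subgroup containing it. It is \emph{$G$-irreducible} ($G$-ir) if no proper parabolic subgroup contains it.

Stewart's thesis \cite{Ste10} classifies the non-$G$-cr semisimple subgroups of $G_2$ and $F_4$. For odd $p$, its Theorem 1(A) says that $F_4$ has just two classes of non-$G$-cr simple subgroups of rank at least two, both of type $A_2$ with $p=3$. Its Theorem 2(i) lists the non-simple ones, and each of these has a non-$G$-cr simple factor. We extend both statements to the groups of type $E$.

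The following is known for those groups. All connected reductive subgroups are $G$-cr if $p>7$, by Liebeck and Seitz \cite{LS96}. The connected $G$-cr subgroups are classified for all $p$ by Thomas \cite{Tho21} and Litterick and Thomas \cite{LT19}. Litterick and Thomas classify the non-$G$-cr semisimple subgroups when $p$ is good \cite{LT18}, and for bad $p$ when every simple factor has rank at least three \cite{LT23}. For rank two in bad characteristic, the possible types are studied in \cite{Ste13,LST}. Individual examples are found there and in \cite{Ste10,Tho15}, among them the subgroup $B_2$ below and several of the subgroups $A_2$. Our contribution is the complete list of classes.

For a subgroup $X$, take a parabolic subgroup $P=QL$ minimal subject to containing $X$, and let $\bar X$ be the image of $X$ in the Levi subgroup $L$. Then $\bar X$ is $L$-ir, and the pair $(L,\bar X)$ is unique up to conjugacy (see \cite[\S3.1]{LT23}). We sort the subgroups by this pair. Define
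\[
\mathcal F=\{(v,w)\in K^2\times K^2:(v,w)\ne(0,0)\}/\sim,\qquad (v,w)\sim(tv,\,t^2w+uv)\quad(t\in K^\times,\ u\in K).
\]
As a set, $\mathcal F$ is the union of a projective line and a line bundle over a projective line. The group $\Delta$ of signed $2\times2$ permutation matrices acts on it diagonally.

\begin{main}\label{T1}
Let $G$ be $E_6$, $E_7$ or $E_8$, and let $p$ be odd and bad for $G$, so that $p=3$ or $(G,p)=(E_8,5)$. If $X$ is a non-$G$-cr simple subgroup of rank two, then $(L,\bar X)$ is conjugate to exactly one pair in the following table. For each pair, the last three columns give the number of conjugacy classes of such $X$, or a set in bijection with these classes.
\begin{center}\small\upshape
\begin{tabular}{c|c|c|l|ccc}
$X$&$p$&$L'$&$\bar X$&$E_6$&$E_7$&$E_8$\\\hline
$A_2$&3&$A_5$&$V_6=20$&1&1&1\\
&&$D_4$&$V_8=11+00$&2&2&2\\
&&$A_6$&$V_7=11$&--&2&5\\
&&$E_6$&$\bar X\le A_2G_2$, $V_{27}=11\otimes10^{[1]}+02^{[1]}$&--&1&2\\
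&&$D_4A_2$&$(V_8,V_3)=(11^{[r]}+00,10^{[s]})$, $rs=0$, $(r,s)\ne(0,1)$&--&--&2\\
&&$D_4A_2$&$(V_8,V_3)=(11+00,10^{[1]})$&--&--&3\\
&&$E_7$&$\bar X\le A_2A_5$, $(V_3,V_6)=(10^{[r]},20^{[s]})$, $rs=0$, $r\ne s$&--&--&1\\
&&$E_7$&$\bar X\le A_2A_5$, $(V_3,V_6)=(01^{[r]},20^{[s]})$, $rs=0$&--&--&1\\
&&$D_7$&$V_{14}=11+11^{[r]}$, $r>0$&--&--&$\mathcal F/\{\pm1\}$\\\hline
$G_2$&3&$D_7$&$V_{14}=10+01$&--&--&1\\\hline
$B_2$&5&$D_7$&$V_{14}=20+00$&--&--&1
\end{tabular}
\end{center}
In the first row $A_5$ lies in a subgroup $E_6$. In the rows with $L'=E_7$, the labelling is such that $V_{56}\downarrow A_2A_5=V_3\otimes V_6+(V_3\otimes V_6)^*+\bigwedge^3V_6$.
\end{main}

The proof specifies a representative of each class by means of a cocycle. The next theorem reduces the question whether a subgroup is $G$-cr to its simple factors. It has no restriction on types or ranks.

\begin{main}\label{T2}
Let $G$ be any connected reductive group and let $p\ne2$. If $A$ and $B$ are commuting connected $G$-cr subgroups, then $AB$ is $G$-cr. Hence a connected reductive subgroup is $G$-cr if and only if each of its simple factors is.
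\end{main}

Bate, Martin and R\"ohrle proved this when $p$ is good or $p>3$ \cite[Theorem 1.3]{BMR08}. That $p\ne2$ suffices was conjectured in \cite[Remark 1.12]{LST}; see also \cite[\S1]{LT23}. Liebeck's example in $Sp_8$ \cite[Example 5.3]{BMR08} shows that the statement fails for $p=2$.

\begin{main}\label{T3}
Let $G$ and $p$ be as in Theorem \ref{T1}. Let $X$ be a non-$G$-cr semisimple subgroup which is not simple and has no factor $A_1$. Then $(G,p)=(E_8,3)$, and the conjugacy classes of such $X$ are as follows.
\begin{center}\small\upshape
\begin{tabular}{c|c|l|c}
$X$&$L'$&$\bar X$&Classes\\\hline
$A_2A_2$&$E_7$&$\bar X\le A_2A_5$, $V_3=(00,10)$, $V_6=(20,00)$&1\\
$A_2A_2$&$D_4A_2$&$V_8=(11,00)+(00,00)$, $V_3=(00,10)$&2\\
$A_2B_2$&$D_6$&$V_{12}=(11,00)+(00,10)$&1\\
$A_2A_3$&$D_7$&$V_{14}=(11,000)+(00,010)+(00,000)$&1\\
$A_2B_3$&$D_7$&$V_{14}=(11,000)+(00,100)$&1\\
$A_2G_2$&$D_7$&$V_{14}=(11,00)+(00,10)$&2\\
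$A_2A_2$&$D_7$&$V_{14}=(11,00)+(00,11)$&$\mathcal F/\Delta$
\end{tabular}
\end{center}
\end{main}

\begin{maincor}\label{C4}
The number of classes of non-$G$-cr semisimple subgroups with no factor $A_1$ is three for $(G,p)=(E_6,3)$, six for $(E_7,3)$, and one for $(E_8,5)$.
\end{maincor}

By \cite[Corollary 3]{Ste10}, a semisimple subgroup of $F_4$ lying in no reductive maximal subgroup has type $A_1$ or $A_1A_1$. In $E_8$ larger factors occur, even for odd $p$.

\begin{maincor}\label{C5}
If $p=3$, then $E_8$ has infinitely many classes of subgroups $A_2A_2$ which lie in no reductive maximal connected subgroup.
\end{maincor}

We do not obtain the whole classification in bad characteristic. The case $p=2$, and the conjugacy classes of subgroups with a factor $A_1$, are not treated here.

\section{Overview}

As in \cite{Ste10,LT18}, a subgroup $X\le P$ with image $\bar X$ is described by a cocycle with values in $Q$. The main difficulty is to decide which cocycles, in possibly different parabolic subgroups, give $G$-conjugate subgroups.

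In \S\ref{general} we attach to $X$ a vector $\beta$ and a \emph{leading term} $v$, which lies in an abelian cohomology group. Proposition \ref{key} shows that these can be chosen canonically, up to the action of $C_G(\bar X)$. The idea is that of the instability strata of Kempf, Hesselink and Kirwan \cite{Kem78,Hes78,Kir84}, which we carry over to cocycles. Optimal parabolic subgroups for non-$G$-cr subgroups were constructed in \cite{BMRT13}.

Most cases then become problems about a few weights in a plane. The cup product decides which leading terms occur. The cases are worked out in \S\ref{groups}, without computer calculation. The proof of Theorem \ref{T2}, in \S\ref{commuting}, does not use these cohomological arguments.

\section{General theory}\label{general}

\subsection{Notation}

All subgroups are closed, and modules and cocycles are rational. We use Bourbaki's labelling, and a dominant weight $\lambda$ also denotes the simple module of that highest weight. The Weyl and induced modules are $W(\lambda)$ and $H^0(\lambda)$. We write $M^{[r]}$ for a Frobenius twist, $M+N$ for a direct sum, and $(M,N)$ for an outer tensor product. The natural or minimal module of dimension $n$ is $V_n$.

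Dimensions of small simple modules are taken from \cite{Lub01}. We use freely the K\"unneth formula and two facts on modules with a good filtration: they have no higher cohomology, and they are closed under tensor products and direct summands \cite[II.4]{Jan03}.

\begin{lemma}\label{bmr}
Let $G$ be connected reductive.
\begin{enumerate}
\item A subgroup is $G$-cr if and only if its image in each simple factor of the adjoint group is completely reducible there.
\item If a linearly reductive group $\Sigma$ acts on $G$, then a subgroup of $C_G(\Sigma)^\circ$ is $G$-cr if and only if it is $C_G(\Sigma)^\circ$-cr. This applies to Levi subgroups, and to centralisers of involutions when $p\neq2$.
\item Normal subgroups of $G$-cr subgroups are $G$-cr.
\item If $A$ is $G$-cr, then $C=C_G(A)^\circ$ is reductive and $AC$ is $G$-cr. For $B\le C$, the product $AB$ is $G$-cr if and only if $B$ is $C$-cr.
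\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[2.12, 3.21, 3.10, 3.12, 3.14]{BMR05} and \cite[Proposition 3.9]{BMR08}.
\end{proof}

\subsection{Non-abelian cohomology}\label{nonab}

In the rest of \S\ref{general}, $p$ is odd and $G$ is adjoint of type $E_n$, with Lie algebra $\g$. Let $X$ be simply connected and semisimple, and let $L$ be a proper Levi subgroup of $G$. Fix a homomorphism $\phi_0:X\to L$ with $L$-ir image $\bar X$, and let $X$ act on $G$ through it. Put
\[S=Z(L)^\circ,\qquad \hat C=C_G(\bar X),\qquad C=\hat C^\circ.\]
Then $\bar X$ is $G$-cr, and $C$ is reductive with maximal torus $S$.

Let $\Psi$ be the set of non-zero weights of $S$ on $\g$. The weight spaces $\g_\chi$ are the shape modules of \cite{ABS90}. Put
\[\V_\chi=H^1(X,\g_\chi),\qquad \Omega=\{\chi\in\Psi:\V_\chi\ne0\}.\]
The $\V_\chi$ are weight spaces of the $C$-module $H^1(X,\g)$. For $v$ in this module, $\supp v$ is the set of weights in which $v$ has a non-zero component. The Lie bracket gives a symmetric $C$-equivariant cup product
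\[[\ ,\ ]:H^1(X,\g)\times H^1(X,\g)\to H^2(X,\g).\]

Call $\Gamma\subset\Psi$ \emph{closed} if it lies in an open half-space and contains every element of $\Psi$ which is a sum of elements of $\Gamma$. The root groups with $S$-weight in $\Gamma$ then form an $L$-stable unipotent group $U_\Gamma$. It has a central filtration with quotients $\g_\chi$, $\chi\in\Gamma$.

A cocycle $\gamma:X\to U_\Gamma$ gives a homomorphism $\phi_\gamma(x)=\gamma(x)\phi_0(x)$. Conjugation by $u\in U_\Gamma$ replaces $\gamma(x)$ by $u\gamma(x)(x\cdot u)^{-1}$. If $P=QL$ is parabolic, then every homomorphism $X\to P$ projecting to $\phi_0$ is some $\phi_\gamma$. Its image is $G$-cr exactly when $\gamma$ is $Q$-conjugate to the trivial cocycle. This always holds if $\Omega=\emptyset$.

Fix an $N_G(L)$-invariant inner product on $\mathbb R\Psi$, and let $0\ne\beta\in\mathbb R\Psi$. The \emph{level} of $\chi$ is $(\chi,\beta)/(\beta,\beta)$. The weights of non-negative level define a parabolic subgroup $P_\beta=Q_\beta L_\beta$, and those of level at least $1$ define a normal subgroup $U_\beta$ of it. Put $C_\beta=C\cap L_\beta$. Write $\g(t)$, $\V(t)$ and $\mathfrak c(t)$ for the parts of level $t$ in $\g$, $H^1(X,\g)$ and $\Lie C$.

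\begin{defn}
The \emph{leading term} of a cocycle $X\to U_\beta$ is the class $v\in\V(1)$ of its image in $\g(1)$. We call $v$ \emph{balanced} if $\beta$ lies in the convex hull of $\supp(cv)$ for every $c\in C_\beta$. A cocycle $X\to U_\beta$ with balanced leading term is said to have \emph{type $\beta$}.
\end{defn}

If $v$ is balanced, then $\beta$ is the point of the affine span of $\supp v$ nearest to $0$.

Consider a unipotent group built from root groups in two layers $\mathfrak a$ and $\mathfrak b$, of levels $1$ and $2$. Some element of $S$ acts as $-1$ on $\mathfrak a$ and trivially on $\mathfrak b$. Since $p$ is odd, the elements which it inverts form an $L$-stable section over $\mathfrak a$. So the group is $L$-equivariantly isomorphic to $\mathfrak a\times\mathfrak b$ with
\begin{equation}\label{bch}
(x,y)(x',y')=(x+x',\,y+y'+\tfrac12[x,x']).
\end{equation}

From now on we assume the following, which will hold in every case we need.
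\begin{equation}\tag{$*$}
\text{If $\chi\in\Psi$ and $k\ge3$ is an integer, then $k\chi\notin\Psi$.}
\end{equation}

\begin{lemma}\label{fixed}
The roots of $C$ are the $\chi\in\Psi$ with $\g_\chi^X\ne0$, and $\g_\chi^X$ is the corresponding root space. Let $P=QL$ be parabolic and let $U_\Gamma$ be normal in $Q$. If $u\in Q$ is fixed by $X$ modulo $U_\Gamma$, then $u\in U_\Gamma(C\cap Q)$.
\end{lemma}
\begin{proof}
By $(*)$, formula \eqref{bch} applies to the group with weights $\chi$ and $2\chi$. For $0\ne e\in\g_\chi^X$, the elements $(te,0)$ form a root group of $C$. This gives the first assertion.

The first non-trivial component of $u$ in the central filtration of $Q/U_\Gamma$ is an $X$-fixed vector. Remove it with a root element of $C$, and repeat.
\end{proof}

\begin{lemma}\label{lift}
Let $v\in\V(1)$.
\begin{enumerate}
\item If $v$ is a leading term, then $[v,v]=0$. The converse holds if $U_\beta$ has only the levels $1$ and $2$.
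\item If $H^2(X,\g_\chi)=0$ whenever $\chi$ is a sum of two or more elements of $\supp v$, repetitions allowed, then $v$ is a leading term.
\item Suppose that two cocycles with leading term $v$ agree in all levels below $t$, where $t>1$, and that $\V(t)=\mathfrak c(t-1)v$. Then after conjugating one of them by an element of $(C\cap Q_\beta)U_\beta$, they also agree in level $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Factor out the root groups of $U_\beta$ whose level is neither $1$ nor $2$. By \eqref{bch}, the obstruction to lifting $v$ to this quotient is $\pm\frac12[v,v]$.

(ii) Let $\Gamma$ be the closed set generated by $\supp v$, and lift $v$ through the central filtration of $U_\Gamma$.

(iii) The two cocycles differ in level $t$ by a cocycle with values in $\g(t)$. Take a product of root elements of $C$ with linear term $e\in\mathfrak c(t-1)$. Conjugation by it changes nothing below level $t$, and changes the class of the difference by $ev$. So we can make the difference a coboundary, and then remove it with an element of level $t$.
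\end{proof}

Call $v$ \emph{rigid} if $\V(t)=\mathfrak c(t-1)v$ for all $t>1$. By (iii), all cocycles with a given rigid leading term give conjugate homomorphisms. To check rigidity we use the following observation.

\begin{remark}\label{sl2}
Let $\alpha$ be a root of $C$, with root vector $e_\alpha$. Suppose that $\chi\in\Omega$, that $\chi+\alpha\notin\Omega\cup\{0\}$, and that $p\nmid\langle\chi,\alpha^\vee\rangle$. Then $e_\alpha e_{-\alpha}$ acts on $\V_\chi$ as a non-zero scalar. Hence $e_\alpha:\V_{\chi-\alpha}\to\V_\chi$ is surjective.
\end{remark}

\subsection{Abelian cohomology results}

As $p$ is odd, Frobenius twisting does not change $H^1$ \cite[II.12.2]{Jan03}. The next lemma is due to Yehia, Sin and Ye respectively. Their results are tabulated in \cite[\S4]{Ste13}.

\begin{lemma}\label{known}
Let $M$ be a simple $X$-module. In the following cases $\dim H^1(X,M)\le1$.
\begin{enumerate}
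\item $X=A_2$, $p=3$. Here $H^1(X,M)\ne0$ exactly for the twists of $11$, $11\otimes10^{[1]}$ and $11\otimes01^{[1]}$.
\item $X=G_2$, $p=3$. Here $H^1(X,M)\ne0$ exactly for the twists of $10\otimes01$ and $01\otimes10^{[1]}$.
\item $X=B_2$, $p=5$. Here $H^1(X,20)\ne0$, while $H^1(X,M)=0$ if the first non-trivial Steinberg factor of $M$ is $01$, $10$ or $02$.
\end{enumerate}
\end{lemma}

For $SL_3$ with $p=3$, write $J$ for the seven-dimensional module $11$. It is the restriction of the $G_2$-module $10$ to the subgroup $\tilde A_2$ generated by short root groups. There are non-split sequences
\[0\to J\to H^0(11)\to K\to0,\qquad 0\to\lambda\to H^0(\lambda)\to J\to0\quad(\lambda=30,\ 03).\]

\begin{lemma}\label{sl3}
Let $X=SL_3$ and $p=3$.
\begin{enumerate}
\item $H^2(X,J)=0$, and $H^1(X,M^{[r]}\otimes N^{[s]})=0$ for $M,N\in\{00,10,01,20,02\}$.
\item $\bigwedge^2J$ has a trivial composition factor, but its $H^0$ and $H^1$ vanish. Also $\bigwedge^3J=22+J+00$.
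\item $\bigwedge^3(20)$ has composition factors $30,03,J,J$, and its $H^1$ has dimension one.
\item Let $M=30$ or $03$. Let $c$ span $H^1(X,J)$ and let $d$ span $H^1(X,J\otimes M)$. Then the cup products
\[c\wedge c\in H^2(X,{\textstyle\bigwedge^2}J),\qquad c\cdot d\in H^2(X,M),\qquad d\cdot d\in H^2(X,{\textstyle\bigwedge^2}M)\]
are non-zero. The last two are formed using the invariant symmetric form on $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $H^2(X,J)=H^1(X,K)=0$. The five modules listed are tilting. So the tensor product is a twist of a tilting module if $r=s$. Otherwise it is simple and Lemma \ref{known} applies.

(ii) The module $\bigwedge^2H^0(11)$ has a good filtration with factors $H^0(30)$, $H^0(03)$ and $H^0(11)$, so all its cohomology vanishes. The claims on $\bigwedge^2J$ follow from the exact sequence
\begin{equation}\label{wedge}
0\to{\textstyle\bigwedge^2}J\to{\textstyle\bigwedge^2}H^0(11)\to J\to0.
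\end{equation}
For $G_2$ we have $\bigwedge^3(10)=20+10+00$, these being simple Weyl modules. The module $20$ restricts to $\tilde A_2$ as $22$, by its highest weight and dimension.

(iii) The module $N=\bigwedge^3(20)$ is self-dual, with the character of $W(30)+W(03)$. View $20$ as the quadratic forms in $x,y,z$. The vector $x^2\wedge xy\wedge xz$ has the maximal weight $30$, and $y\partial_x$ sends it to
\[x^2\wedge y^2\wedge xz+x^2\wedge xy\wedge yz\ne0.\]
So the submodule it generates is not $10^{[1]}$, and must be $W(30)$. The quotient has no fixed points, so $H^1(X,N)$ contains $H^1(X,W(30))=K$. Dually, $N$ maps onto $H^0(03)$, and the kernel has composition factors $30$ and $J$. Hence $\dim H^1(X,N)\le1$.

(iv) Up to sign, $c\wedge c$ is the image of $c$ under the connecting map of \eqref{wedge}, which is injective.

Let $\lambda$ be the highest weight of $M$. We may take $d\in\Ext^1_X(J,M)$ to be the class of $H^0(\lambda)$. Multiplication by $d$ then gives the connecting maps
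\[H^1(X,J)\to H^2(X,M),\qquad \Ext^1_X(M^*,J)\to\Ext^2_X(M^*,M).\]
The first is injective as $H^1(X,H^0(\lambda))=0$. For the second, $M^*$ is the quotient of a Weyl module by $J$. So $\Ext^1_X(M^*,H^0(\lambda))$ is a quotient of $\Hom_X(J,H^0(\lambda))=0$, and the second map is injective too. Thus $c\cdot d\ne0$, and $d\cdot d\ne0$ in $H^2(X,M\otimes M)$. By graded commutativity, $d\cdot d$ lies in the alternating summand.
\end{proof}

\subsection{Conjugacy results for complements in parabolics}

The first lemma is a variant of \cite[Proposition 3.5.2]{Ste10}.

\begin{lemma}\label{bruhat}
Let $P=QL$ and $P'=Q'L$ be parabolic. Suppose that $\phi:X\to P$ and $\phi':X\to P'$ have $L$-ir projections $\phi_0$ and $\phi_0'$, and that $g\phi g^{-1}=\phi'$. Then $g=u'^{-1}nu$ with $u\in Q$, $u'\in Q'$, $n\in N_G(L)$ and $n\phi_0n^{-1}=\phi_0'$.
\end{lemma}
\begin{proof}
Both $P$ and $g^{-1}P'g$ are minimal among parabolic subgroups containing $\phi(X)$. They therefore share a Levi subgroup \cite[Lemma 3.5.1]{Ste10}. Write it as $u^{-1}Lu=(u'g)^{-1}L(u'g)$, and put $n=u'gu^{-1}$. Then $u\phi u^{-1}$ has image in $P\cap n^{-1}P'n=(Q\cap n^{-1}Q'n)L$. Its projection to $L$ is both $\phi_0$ and $n^{-1}\phi_0'n$.
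\end{proof}

\begin{prop}\label{key}
Assume $(*)$.
\begin{enumerate}
\item Let $P=QL$ be parabolic, and let $\phi:X\to P$ project to $\phi_0$ and have non-$G$-cr image. Then $\phi$ is $G$-conjugate to $\phi_\gamma$ for a cocycle $\gamma$ of some type $\beta$.
\item If $\gamma$ has type $\beta$, then $\phi_\gamma(X)$ is non-$G$-cr.
\item Let $\gamma$ and $\gamma'$ have types $\beta$ and $\beta'$, and let $g\phi_\gamma g^{-1}=\phi_{\gamma'}$. Then $\beta$ and $\beta'$ are conjugate under $N_{\hat C}(S)$. If $\beta=\beta'$, then $g\in(\hat C\cap L_\beta)(C\cap Q_\beta)U_\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Consider all $\beta$ such that $\phi$ is conjugate to some $\phi_\gamma$ with $\gamma(X)\subset U_\beta$. These exist, since $Q=U_\beta$ for a suitable small $\beta$. For each of them $U_\beta\ne1$.

Replace $\beta$ by the point nearest to $0$ in the convex hull of the weights of $U_\beta$. This decreases neither $|\beta|$ nor $U_\beta$. Only finitely many such points exist, so we can choose $\beta$ with $|\beta|$ maximal.

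Suppose that the leading term $v$ is not balanced. After conjugating by $C_\beta$, the convex hull of $\supp v$ misses $\beta$. After conjugating by $U_\beta$, we have $\gamma(X)\subset U_\Gamma$, where $\Gamma$ consists of $\supp v$ and the weights of level greater than $1$. The convex hull of $\Gamma$ lies in level at least $1$ and misses $\beta$. Its nearest point $\beta'$ to $0$ therefore satisfies $|\beta'|>|\beta|$ and $U_\Gamma\le U_{\beta'}$, a contradiction.

(ii) Order $\Psi$ by a generic linear form close to $(\cdot,\beta)$. The positive weights define $P=QL$ with $U_\beta\le Q\le P_\beta$. Suppose that $u\in Q$ conjugates $\gamma$ to another cocycle with values in $U_\beta$. Then $u$ is $X$-fixed modulo $U_\beta$, so $u\in U_\beta(C\cap Q)$ by Lemma \ref{fixed}. As $Q_\beta$ acts trivially on the quotient $\g(1)$ of $U_\beta$,
\begin{equation}\label{lead}
\text{the new leading term is $cv$ for some $c\in C_\beta$.}
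\end{equation}
In particular it is non-zero, so $\gamma$ is not $Q$-conjugate to the trivial cocycle.

(iii) Choose $P$ for $\beta$ and $P'$ for $\beta'$ as in (ii). Write $g=u'^{-1}nu$ by Lemma \ref{bruhat}, so that $n\in N_{\hat C}(S)$. We claim that $n\beta=\beta'$. On conjugating the primed data by $n^{-1}$, we may assume that $n=1$.

There is then a cocycle $\psi:X\to Q\cap Q'$ which is $Q$-conjugate to $\gamma$ and $Q'$-conjugate to $\gamma'$. Choose $\psi$, and a closed set $\Gamma$ of weights of $Q\cap Q'$ with $\psi(X)\subset U_\Gamma$, so that $\Gamma$ is as small as possible. By (ii), $\Gamma\neq\emptyset$.

Let $\chi$ be the least element of $\Gamma$ in the order defining $P$, and suppose that its level for $\beta$ is less than $1$. Let $Q_{\ge\chi}$ and $Q_{>\chi}$ be the normal subgroups of $Q$ given by this order. Then $\gamma$ has values in $Q_{>\chi}$, and $\psi$ has values in $Q_{\ge\chi}$. By Lemma \ref{fixed}, an element of $Q$ conjugating $\gamma$ to $\psi$ has the form $u_1c$ with $u_1\in Q_{\ge\chi}$ and $c\in C\cap Q$. Hence
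\[\psi(x)\equiv u_1(x\cdot u_1)^{-1}\pmod{Q_{>\chi}}.\]
So the $\chi$-component of $\psi$ is a coboundary. Conjugation in $U_\Gamma$ removes it, contrary to the minimality of $\Gamma$.

Thus $U_\Gamma\le U_\beta$, and by symmetry $U_\Gamma\le U_{\beta'}$. By \eqref{lead}, and because $v$ is balanced, $\beta$ lies in the convex hull of $\Gamma$. Therefore $(\beta,\beta')\ge(\beta',\beta')$. By symmetry $(\beta,\beta')\ge(\beta,\beta)$. Adding these gives $\beta=\beta'$, which proves the claim.

Return to the original data, and suppose that $\beta=\beta'$. Then $n$ fixes $\beta$, so $n\in P_\beta$ and $g\in P_\beta$. Write $g=lq$ with $l\in L_\beta$ and $q\in Q_\beta$. Projection to $L_\beta$ shows that $l\in\hat C$. Then $q$ is $X$-fixed modulo $U_\beta$, and Lemma \ref{fixed} completes the proof.
\end{proof}

\begin{remark}\label{subgroups}
We regard a semisimple subgroup as the image of its simply connected cover under a central isogeny $\phi$. Then $\phi_0$ does not factor, on any simple factor, through the Frobenius map or through the special isogeny of $G_2$ for $p=3$. Indeed, the Lie algebra of either kernel is perfect. It would be mapped by $d\phi$ into the nilpotent algebra $\Lie Q$, and so to zero.

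Two such maps have conjugate images exactly when they are conjugate after composition with an automorphism $\rho$ of $X$. If $\phi_\gamma\circ\rho$ is conjugate to $\phi_{\gamma'}$, then Lemma \ref{bruhat} gives $m\in N_G(L)$ with $m(\phi_0\circ\rho)m^{-1}=\phi_0$. If $\gamma$ has type $\beta$, then $m(\gamma\circ\rho)m^{-1}$ has type $m\beta$, and Proposition \ref{key} applies to it. In particular, the $N_G(L)$-orbit of $\beta$ is an invariant of the subgroup.
\end{remark}

\section{Reductive subgroups of $E_6$, $E_7$ and $E_8$}\label{groups}

\subsection{Preliminaries}

We may take $G$ adjoint. The following list is from \cite[Corollary 2]{LS04}, with the addition made in \cite{CST}.

\begin{lemma}\label{maxs}
For $p=3$, the reductive maximal connected subgroups are as follows.
\begin{center}\upshape
\begin{tabular}{c|l|l}
$G$&With a non-trivial central semisimple element&Others\\\hline
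$F_4$&$B_4$, $A_1C_3$&$A_2\tilde A_2$, $A_1G_2$\\
$E_6$&$A_1A_5$&$A_2^3$, $F_4$, $C_4$, $G_2$, $A_2G_2$\\
$E_7$&$A_1D_6$, $A_7$&$A_2A_5$, $A_1F_4$, $G_2C_3$, $A_1G_2$\\
$E_8$&$D_8$, $A_1E_7$, $A_4^2$&$A_8$, $A_2E_6$, $G_2F_4$, $F_4$
\end{tabular}
\end{center}
For $p=5$ and $G\ne E_8$, the only further types are $A_2$ and $A_1A_1$.
\end{lemma}

A proper connected $G$-ir subgroup lies in one of these groups $M$, and is $M$-ir. In particular it projects non-trivially to every simple factor of $M$.

For odd $p$, a subgroup of $SO(V)$ or $Sp(V)$ is irreducible there when $V$ is an orthogonal sum of inequivalent simple modules, and for connected subgroups only then (cf.\ \cite[pp.~32--33]{LS96}). A semisimple orthogonal module with a non-degenerate summand of odd dimension determines a homomorphism to $SO(V)$ up to conjugacy. The restrictions of $V_{27}$ and $V_{56}$ used below are in \cite[\S2]{LS96} and \cite[Table 10.2]{LS04}.

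\subsection{$L$-irreducible subgroups of $L'$}

Each $\g_\chi$ is a tensor product of modules for the simple factors of $L'$ \cite[Lemma 3.1]{LS96}. Up to duals, the non-trivial ones are $\bigwedge^jV_{n+1}$ with $j\le3$ for $A_n$, the natural and half-spin modules for $D_n$, and $V_{27}$ and $V_{56}$ for $E_6$ and $E_7$.

\begin{lemma}\label{lir}
Let $G$ and $p$ be as in Theorem \ref{T1}, and let $X$ be a non-$G$-cr simple subgroup of rank two. Then $(L,\bar X)$ is conjugate to exactly one pair in that theorem. Every $\bar X$ listed there is $L$-ir.
\end{lemma}
\begin{proof}
By \cite[Corollary 2]{Ste13}, $(X,p)$ is $(A_2,3)$, $(G_2,3)$ or $(B_2,5)$. We know that $\Omega\ne\emptyset$. We normalise twists as in Remark \ref{subgroups}.

\underline{$X=G_2$.} By Lemma \ref{known}, some $\g_\chi$ has dimension at least $49$. Every factor of $L'$ contains a $G_2$, so $L'$ is $A_7$, $D_7$ or $E_7$. The non-trivial simple modules of dimension at most $14$ are the twists $J_0=10$, $J_1=01$, $J_2,\dots$ of $10$ by powers of the special isogeny. This excludes $A_7$, and by Lemma \ref{maxs} also $E_7$. So $V_{14}=J_0+J_i$ with $i>0$, and the half-spin modules restrict as $(J_0+K)\otimes(J_i+K)$. Lemma \ref{known} forces $i=1$.

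\underline{$X=B_2$.} Up to twists, the non-trivial simple modules of dimension at most $14$ are $01$, $10$, $02$, $11$ and $20$. Their dimensions are $4,5,10,12,13$, and $01$ and $11$ are symplectic.

By Lemma \ref{maxs}, there is no irreducible $B_2$ in $F_4$ or $E_7$. One in $E_6$ would lie in $C_2C_2\le C_4$. It would then centralise an involution and lie in $A_1A_5$ or $D_5T_1$, which is impossible. The remaining options for $L'$ are $A_3$, $A_4$, $A_3^2$, $A_3A_4$, $D_5$ with $V_{10}=10+10^{[r]}$ or $02$, and $D_7$ with $V_{14}=20+00$.

For $V_{10}=02$ and $V_{14}=20+00$, the half-spin modules have the weights $(\frac32,\frac12)$ and $(\frac52,\frac32)$ respectively, in orthonormal coordinates. So their weights lie outside the root lattice, and they have no cohomology. For $L'\ne D_7$, every other $\g_\chi$ is a sum of modules $M^{[r]}\otimes N^{[s]}$ with $M,N\in\{00,01,10,02\}$. Each of these is a twisted tilting module or is simple, and has $H^1=0$ by Lemma \ref{known}. Thus $L'=D_7$.

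\underline{$X=A_2$.} The simple modules of dimension at most $14$ have dimensions $1,3,6,7,9$. Only those of dimensions $1$ and $7$ are self-dual. Hence $L'$ is one of
\[A_2,\ A_2^2,\ A_5,\ A_6,\ D_4,\ D_4A_2,\ D_7,\ E_6,\ E_7.\]
Lemma \ref{sl3}(i) excludes $A_2$ and $A_2^2$. It also excludes the class of Levi subgroups $A_5$ of $E_7$ not lying in $E_6$, since $\bigwedge^3V_6$ does not occur for them. The remaining classical cases are those in the table.

Let $L'=E_6$. There is no irreducible $A_2$ in $B_4$ or $C_4$, and $A_2\tilde A_2\le F_4$ lies in $A_2^3$. So $\bar X$ lies in $A_2^3$, $G_2$ or $A_2G_2$. These act on $V_{27}$ respectively as
\[(10,01,00)+(00,10,01)+(01,00,10),\qquad 20,\qquad (10,10)+(02,00).\]
Here $20$ is a summand of $10\otimes10$, and $10$ restricts to the long $A_2$ of $G_2$ as $10+01+00$. By Lemma \ref{sl3}(i), $\Omega=\emptyset$ unless $\bar X$ projects onto $\tilde A_2\le G_2$. As $20\downarrow\tilde A_2=22$, we must have $\bar X\le A_2\tilde A_2\le A_2G_2$. Lemma \ref{known} now gives the twists in the table.

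This subgroup is $E_6$-ir, since it has a composition factor of dimension $21$ on $V_{27}$ and no proper Levi subgroup has one so large. It is unique up to conjugacy in $A_2G_2$, because $G_2$ induces a graph automorphism on $\tilde A_2$. Moreover $A_2G_2$ is unique up to conjugacy in $E_6$: its factor $G_2$ centralises a two-dimensional torus, so is the $G_2$ in a Levi subgroup $D_4$. Hence
\begin{equation}\label{graph}
\text{the class of $\bar X$ is stable under the graph automorphism of $E_6$.}
\end{equation}

Let $L'=E_7$. There is no irreducible $A_2$ in $A_7$ or $C_3$. So $\bar X\le A_2A_5$, with $V_6=20^{[s]}$ and $V_3=10^{[r]}$ or $01^{[r]}$. Unless $(V_3,V_6)=(10,20)$, all composition factors on $V_{56}$ have dimension $3$, $7$, $15$ or $18$.

On the other hand, an $A_2$ which is irreducible in a proper Levi subgroup of $E_7$ lies in $E_6$, or is irreducible in $A_6$ or $A_5$. It therefore has a composition factor of dimension $1$ or $6$ on $V_{56}$, using Lemma \ref{sl3}(ii) for $A_6$. So the subgroups listed are $E_7$-ir. By \cite[Lemma 6.2]{Tho15}, one of the two subgroups with $r=s=0$ lies in a parabolic subgroup of $E_7$. It must be $(10,20)$, which we have omitted.

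Finally, different entries with the same $L'$ are distinguished by their composition factors on the $\g_\chi$, even after a graph automorphism of $X$.
\end{proof}

\subsection{Cohomology of unipotent radicals}\label{shapes}

The table below gives $\Psi$ and the modules $\g_\chi$, up to duals, for $G=E_8$. It is read off from the root system. For $E_6$ and $E_7$ one keeps the weights lying in a suitable subspace. Condition $(*)$ holds in every case.

\begin{center}\small
\begin{tabular}{c|l}
$L'$&Weights and modules\\\hline
$A_5$&$\pm\omega$: $\bigwedge^3V_6$;\quad $\pm\varepsilon_i\pm\omega$: $V_6$;\quad $\pm\varepsilon_i$: $\bigwedge^2V_6$;\quad $\pm2\omega$, $\varepsilon_i-\varepsilon_j$: $K$\\
$D_4$&a root system $F_4$; short roots: modules of dimension $8$; long roots: $K$\\
$A_6$&$(\pm2,0)$: $\bigwedge^3V_7$;\quad $(\pm4,0)$, $(\pm3,\pm1)$: $V_7$;\quad $(\pm1,\pm1)$: $\bigwedge^2V_7$;\quad $(0,\pm2)$: $K$\\
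$D_4A_2$&a root system $G_2$ and twice its short roots; long: $(8,K)$; short: $(8,V_3)$; twice short: $(K,V_3)$\\
$E_6$&a root system $G_2$; short roots: $V_{27}$; long roots: $K$\\
$D_6$&$(\pm1,\pm1)$: $V_{12}$;\quad $(\pm1,0)$, $(0,\pm1)$: half-spin;\quad $(\pm2,0)$, $(0,\pm2)$: $K$\\
$D_7$&$\pm1$: half-spin;\quad $\pm2$: $V_{14}$\\
$E_7$&$\pm1$: $V_{56}$;\quad $\pm2$: $K$
\end{tabular}
\end{center}

In the first row, $\pm\omega$ and $\varepsilon_1,\varepsilon_2,\varepsilon_3$ are the weights of the natural modules for the centraliser $A_1A_2$ of $A_5$. For $L'=D_4$, the root system $\Psi$ is $A_2$ in $E_6$, with all roots counted as short, and $C_3$ in $E_7$. Our subgroups $A_2$ of $D_4$ lie in $G_2$, so they act alike on the three modules of dimension $8$.

In each case $\Omega$ and the roots of $C$ now follow from Lemmas \ref{fixed}, \ref{known} and \ref{sl3}. We shall also use that
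\begin{equation}\label{kostant}
[\g_\chi,\g_{\chi'}]\ne0\quad\text{whenever }\chi,\ \chi',\ \chi+\chi'\in\Psi.
\end{equation}
This is proved in characteristic zero in \cite{Kos10}. It holds here because the structure constants are $\pm1$.

\subsection{Simple subgroups of parabolics: Proof of Theorem \ref{T1}}

By Proposition \ref{key}, for each pair $(L,\bar X)$ we must find the cocycles with balanced leading term.

\subsubsection{$L'=A_5$ or $E_7$, and $X=G_2$ or $B_2$}\label{single}

In these four cases $\Omega=\{\pm\chi\}$ and $\dim\V_\chi=1$, where $\chi$ is $\omega$, $1$, $1$ and $2$ respectively. The group $C$ has a root proportional to $\chi$, namely $2\omega$, $2$, $1$ and $2$. So we may take $\beta=\chi$. The non-zero $v\in\V_\chi$ are balanced and rigid, and form one $S$-orbit.

They are leading terms, since $H^2(X,\g_{2\chi})=0$. This needs comment only for $G_2$. There $10=H^0(10)$ and $H^0(01)/01=10$, so $H^2(X,10+01)=0$. We get one class in each case.

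\subsubsection{$L'=D_4$}\label{d4}

Here $\Psi$ is the root system of $C$, the set $\Omega$ consists of the short roots, and each non-zero $\V_\chi$ has dimension one. Scale so that short roots have squared length $2$.

Let $\omega\neq\omega'$ be short roots with $(\omega,\omega')\ge0$. Then $\alpha=\omega'-\omega$ is a root and $\langle\omega',\alpha^\vee\rangle=1$. By Remark \ref{sl2}, $e_\alpha:\V_\omega\to\V_{\omega'}$ is bijective. If $\omega$ and $\omega'$ both have level $1$, then $\alpha$ is a root of $C_\beta$.

Let $v$ be balanced. Order the weights by a generic linear form, and let $\omega$ be least in $\supp v$. Using root elements of $C_\beta$ in increasing order, remove from $\supp v$ every other weight whose inner product with $\omega$ is non-negative. Any weights left, besides $\omega$, have inner product $-1$ with $\omega$. If there are some, let $\omega'$ be the least.

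Any other short root $\omega''$ of level $1$ with $(\omega,\omega'')=-1$ satisfies $(\omega',\omega'')\ge0$, since otherwise $\omega+\omega'+\omega''=0$. The root $\omega''-\omega'$ is orthogonal to $\omega$, and its root group fixes $\V_\omega$. So we can remove these weights $\omega''$ in the same way. There remain two possibilities:
\[\supp v=\{\omega\},\ \beta=\omega;\qquad\text{or}\qquad \supp v=\{\omega,\omega'\},\ \beta=\theta/2,\]
where $\theta=\omega+\omega'$ is a short root. Each gives a single $N_C(S)$-orbit of pairs $(\beta,v)$.

In the first case $\V(1)=\V_\omega$, and $v$ is balanced and rigid.

In the second case $\V(1)$ has dimension $2$, $4$ or $8$, for $G=E_6$, $E_7$ or $E_8$. The derived group $C_\beta'$ is then trivial, $A_1A_1$ acting as $(1,1)$, or $B_3$ acting on its spin module. So $\V(1)$ has a non-degenerate quadratic form, preserved by $C_\beta$ up to scalars, which pairs $\V_\chi$ with $\V_{\theta-\chi}$. The support of a non-singular vector contains a pair $\{\chi,\theta-\chi\}$. Hence non-singular vectors, such as $v$, are balanced. The only element of $\Omega$ of level greater than $1$ is $\theta$, and $e_{\omega'}v$ spans $\V_\theta$. So $v$ is rigid.

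Both are leading terms by Lemma \ref{lift}(ii), as $H^2(X,J+K)=0$. The lengths of $\beta$ differ, so there are two classes of subgroups.

\subsubsection{$L'=A_6$}

Take $G=E_8$ first. Then $C=A_1A_1$ has roots $(\pm2,0)$ and $(0,\pm2)$, and
\[\Omega=\{(\pm2,0),\ (\pm4,0),\ (\pm3,\pm1)\},\]
with one-dimensional weight spaces. The group $N_G(L)$ acts by sign changes, and we give $(a,b)$ the squared length $a^2+7b^2$. Put $e=e_{(2,0)}$. By Remark \ref{sl2}, $e:\V_{(2,0)}\to\V_{(4,0)}$ is bijective.

A line missing $0$ meets $\Omega$ in at most two points. So up to signs, $\supp v$ is a single weight, or consists of $(3,1)$ and one of
\[(3,-1),\quad(-3,1),\quad(2,0),\quad(-2,0),\quad(-4,0),\quad(4,0).\]
For the first two, $\V(1)$ is a twist of the natural module for $C_\beta'=A_1$. Then $v$ is conjugate to a weight vector and is not balanced. For the third, the point of the line nearest to $0$ is $(\frac74,-\frac14)$, which is outside the segment.

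For the next two, change signs and let $x$ and $y$ span $\V_{(2,0)}$ and $\V_{(-3,1)}$. By \eqref{kostant}, the bracket $\g_{(4,0)}\times\g_{(-3,1)}\to\g_{(1,1)}$ is a non-zero multiple of the wedge product. So $[ex,y]\ne0$ by Lemma \ref{sl3}(iv). Since $ey\in\V_{(-1,1)}=0$, we have $e[x,y]=[ex,y]$, and hence $[x,y]\ne0$. In both cases $[v,v]\ne0$, so $v$ is not a leading term.

This leaves $\beta=(4,0)$, $(3,1)$, $(\frac72,\frac12)$ and $(2,0)$. For each, the balanced $v$ form one $S$-orbit. For the first three, no element of $\Omega$ has level greater than $1$, and Lemma \ref{lift}(ii) holds trivially. Each gives one class.

Let $\beta=(2,0)$. The quotient of $U_\beta$ by $\g_{(4,0)}$ is the module $\g(1)+\g(\frac32)$, where $\g(\frac32)=\g_{(3,1)}+\g_{(3,-1)}$. A cocycle gives a pair $(v,y)\in\V(1)\times\V(\frac32)$. Every pair occurs, as $H^2(X,J)=0$. Since $ev$ spans $\V(2)$, the pair determines the cocycle up to conjugacy, by Lemma \ref{lift}(iii).

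The group $C_\beta$ has two orbits on pairs with $v\ne0$, according as $y=0$ or $y\neq0$. Since $C\cap Q_\beta\le U_\beta$ and $L_\beta$ preserves levels, Proposition \ref{key}(iii) and Remark \ref{subgroups} show that these give non-conjugate subgroups.

So $E_8$ has five classes. In $E_7$ only the weights $(a,0)$ occur, and there are two classes, with $\beta=(4,0)$ and $(2,0)$.

\subsubsection{$L'=E_6$}

Some element of $N_G(L)$ inverts $S$ and induces a graph automorphism on $L'$. By \eqref{graph}, it may be chosen to normalise $\bar X$. So the types $\beta$ and $-\beta$ give the same subgroups. In $E_7$ we have $\Psi=\Omega=\{\pm\chi\}$ with $\dim\V_\chi=1$, and hence one class.

In $E_8$, the set $\Omega$ consists of the short roots of $G_2$, and $C=A_2$ has the long roots. A single short root as support gives one class. For two short roots at angle $2\pi/3$, the space $\V(1)$ is the natural module for $C_\beta'=A_1$, so $v$ is not balanced.

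Two short roots at angle $\pi/3$ have a long root $\theta$ as their sum. Then $\beta=\theta/2$ and $C_\beta=S$. The vector $v$ is balanced and rigid, and is a leading term since $H^2(X,K)=0$. These pairs $(\beta,v)$ form one $N_C(S)$-orbit. So $E_8$ has two classes.

\subsubsection{$L'=D_4A_2$}\label{d4a2}

Here $C=A_2$ has the long roots of $G_2$. If $(r,s)\ne(0,1)$, then $\Omega$ consists of these roots. The argument of \S\ref{d4} for $E_6$ gives two orbits of balanced vectors, both rigid. The spaces $\g_\chi$ with $\chi\in\Omega$ lie in the Lie algebra of the $E_6$ which centralises the factor $A_2$ of $L'$. Composing the cocycles of \S\ref{d4} with the $r$th power of Frobenius shows that both orbits occur. There are two classes.

Let $(r,s)=(0,1)$. Now $\Omega$ is the whole root system $G_2$, with one-dimensional weight spaces. For short $\chi$, the bracket $\g_\chi\times\g_\chi\to\g_{2\chi}$ is non-zero and $L'$-equivariant. Up to a scalar, it is therefore the form on the eight-dimensional module tensored with the wedge product on $V_3$. So $[\V_\chi,\V_\chi]\ne0$ by Lemma \ref{sl3}(iv).

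Let $v$ be a balanced leading term. Its support lies on a line. As $[v,v]=0$, no end point of the support is short. A single long root gives one class. Two long roots at angle $\pi/3$ give the natural module for $C_\beta'=A_1$, which has no balanced vectors.

It remains to take end points at angle $2\pi/3$. With simple roots $a$ (short) and $b$ (long), we may assume that $\beta=\theta/2$, where $\theta=3a+2b$. Then $C_\beta=S$, and $U_\beta$ has two levels:
\[\text{level 1: }\ b,\ a+b,\ 2a+b,\ 3a+b;\qquad\text{level 2: }\ 2a+2b,\ 3a+2b,\ 4a+2b.\]
Let $v_0,v_1,v_2,v_3$ be the coordinates of $v$, in this order. Using $S$, take $v_0=v_3=1$.

The $\theta$-component of $[v,v]$ vanishes, as $H^2(X,J+K)=0$. The brackets $\g_b\times\g_{2a+b}\to\g_{2a+2b}$ and $\g_{3a+b}\times\g_{a+b}\to\g_{4a+2b}$ are non-zero by \eqref{kostant}, so are given by the form on the eight-dimensional module. By Lemmas \ref{lift}(i) and \ref{sl3}(iv), $v$ is a leading term if and only if
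\[v_1^2=\kappa v_0v_2,\qquad v_2^2=\kappa'v_1v_3,\]
where $\kappa$ and $\kappa'$ are non-zero constants. These equations say that $v_2=v_1^2/\kappa$ and $v_1(v_1^3-\kappa^2\kappa')=0$. Since $p=3$, there are exactly two solutions.

Both are balanced. Both are rigid, as $e_bv$ spans $\V_\theta$. Their supports have sizes $2$ and $4$. The group $\hat C\cap L_\beta$ normalises its identity component $S$, so it preserves the size of the support. By Proposition \ref{key}(iii) and Remark \ref{subgroups}, the two subgroups are not conjugate. There are three classes in all.

\subsubsection{$L'=D_7$ and $X=A_2$ or $A_2A_2$}\label{d7}

We first treat $X=SL_3\times SL_3$, with $\bar X=\tilde A_2\tilde A_2\le G_2G_2\le L'$. Then
\[\g_1=(J+K,\,J+K),\qquad\g_2=(J,K)+(K,J).\]
So $\V_1$ and $\V_2$ have dimension two, $H^2(X,\g_2)=0$, and $\g_1^X$ is spanned by a vector $e$ fixed by $G_2G_2$. By Remark \ref{sl2}, $e:\V_1\to\V_2$ is bijective. The centraliser of $\bar X$ in $SO_{14}$ is $\{\pm1\}$, so $\hat C\cap L=S$. As $C=A_1$, we need only consider the parabolic $P=QL$ with weights $1$ and $2$. We use the coordinates \eqref{bch} on $Q$.

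The graph automorphisms $\sigma_1,\sigma_2$ of the two factors and the interchange of the factors generate a group of order $8$, which maps isomorphically onto $\operatorname{Out}X$. Each element $\rho$ of this group is induced by an element of $L$: the $\sigma_i$ inside the factors $G_2$, and the interchange inside $D_7$. Since $S$ acts simply transitively on $Ke\setminus\{0\}$, there is a unique such element $m_\rho$ fixing $e$. So the group acts on cocycles by $\gamma\mapsto m_\rho(\gamma\circ\rho^{-1})m_\rho^{-1}$.

The non-split extension of $K$ by $J$ is $\Lie\tilde A_2=\mathfrak{pgl}_3$. A graph automorphism acts as $-1$ on its trivial quotient, which is given by the trace. So $\sigma_i$ changes the sign of the $i$th coordinate of $\V_1$. In a suitable basis our group therefore acts on $\V_1=K^2$ as $\Delta$.

Choose a linear section $a:\V_1\to Z^1(X,\g_1)$. As $H^2(X,\g_2)=0$, there is a homogeneous quadratic map $q$ from $\V_1$ to the space of morphisms $X\to\g_2$ such that each $(a(v),q(v))$ is a cocycle. Since $p$ is odd, averaging allows us to choose first $a$ and then $q$ to be $\Delta$-equivariant. Put
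\[\gamma_{v,w}=\bigl(a(v),\ q(v)+[e,a(w)]\bigr)\qquad(v,w\in K^2).\]
Every cocycle $X\to Q$ is $Q$-conjugate to one of these.

An element of $Q$ taking $\gamma_{v,w}$ to $\gamma_{v',w'}$ forces $v'=v$, and has first coordinate in $Ke$. Conjugation by $(ue,0)$ takes $\gamma_{v,w}$ to $\gamma_{v,w+uv}$. So the two cocycles are $Q$-conjugate exactly when $v'=v$ and $w'-w\in Kv$. The torus $S$ acts by $(v,w)\mapsto(tv,t^2w)$.

The cocycle $\gamma_{v,w}$ has type $1$ if $v\ne0$, and type $2$ if $v=0\ne w$. By Proposition \ref{key}(iii), every conjugating element of $G$ lies in $SQ$. So the classes of homomorphisms with non-$G$-cr image correspond to $\mathcal F$, and the classes of subgroups to $\mathcal F/\Delta$.

Now let $X=SL_3$ with $V_{14}=J+J^{[r]}$ and $r>0$. It maps diagonally into the group just treated. By Lemma \ref{known}, restriction is an isomorphism on $H^0$ and $H^1$ of $\g_1$ and $\g_2$, and again $\hat C\cap L=S$. So the same argument applies to the restrictions of the $\gamma_{v,w}$. The graph automorphism of $X$ acts as $\sigma_1\sigma_2=-1$, and the classes of subgroups correspond to $\mathcal F/\{\pm1\}$.

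This completes the proof of Theorem \ref{T1}.\qed

\subsection{Commuting subgroups: Proof of Theorem \ref{T2}}\label{commuting}

By \cite[Theorem 1.3]{BMR08} we may take $p=3$. Call a connected subgroup $R$ of a simple group $H$ \emph{tight} if it is $H$-ir, has a simple factor of rank at least three, and centralises no non-central semisimple element of $H$.

\begin{lemma}\label{tight}
The groups $C_3$, $C_4$ and $F_4$ have no proper tight subgroups. A proper tight subgroup of $A_5$ is $C_3$ or $D_3$, and a proper tight subgroup of $E_6$ is $F_4$ or $C_4$. In each case it is the connected centraliser of an involutory automorphism.
\end{lemma}
\begin{proof}
A tight subgroup of $C_3$, $C_4$ or $A_5$ acts irreducibly on the natural module, since a proper orthogonal decomposition gives a non-central involution centralising it. Up to twists, the non-trivial simple modules of dimension $4$, $6$ or $8$ for simple groups of rank at least three are as follows: modules for $A_3$, $A_5$ and $A_7$ which are not self-dual; orthogonal modules for $D_3$, $B_3$ and $D_4$; and the natural modules for $C_3$ and $C_4$. This gives the classical cases.

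In $F_4$, each reductive maximal connected subgroup with a factor of rank at least three centralises an involution, by Lemma \ref{maxs}. In $E_6$, the same lemma puts a proper tight subgroup in $F_4$ or $C_4$. It is tight there, so is the whole of that group.
\end{proof}

Take a counterexample $(G,A,B)$ with $\dim G$ minimal. By Lemma \ref{bmr}(i) we may take $G$ simple and adjoint. It is exceptional, since $3$ is good for the classical groups. Clearly $A\ne1$. Put $C=C_G(A)^\circ$ and $R=AC$. By Lemma \ref{bmr}(iv), $R$ is $G$-cr and $B$ is not $C$-cr.

If $R$ centralised a semisimple element $s\ne1$, then $C_G(s)^\circ$ would give a smaller counterexample, by Lemma \ref{bmr}(ii). So it does not. Hence $R$ is semisimple and lies in no proper Levi subgroup. Being $G$-cr, it is $G$-ir.

In characteristic $3$, every connected reductive subgroup of a simple group of rank at most two is completely reducible (see \cite[\S1.3.1]{LST}; for $G_2$ this is \cite[Corollary G2]{Ste10}). So $C$ has a simple factor $C_0$ of rank at least three. Thus $R$ is tight in $G$, and is not simple. By Lemma \ref{tight}, $G$ is $E_7$ or $E_8$.

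Let $M$ be a maximal connected subgroup containing $R$. It lies in the last column of Lemma \ref{maxs} and has a factor of rank at least three. It is not $F_4$, by Lemma \ref{tight}. It is not $A_8$, since a non-simple connected irreducible subgroup of $SL_9$ lies in $SL_3\otimes SL_3$. So $M=M_1M_2$, where
\[(M_1,M_2)=(A_2,A_5),\ (A_1,F_4),\ (G_2,C_3)\ \text{ in }E_7,\qquad\text{or}\qquad(A_2,E_6),\ (G_2,F_4)\ \text{ in }E_8.\]

By rank, $C_0\le M_2$. The projection of $R$ to $M_2$ is tight, hence simple by Lemma \ref{tight}, and so equals $C_0$. The other simple factors of $R$ therefore lie in $M_1$. There is only one of them, since otherwise they form $A_1\tilde A_1\le G_2$, whose central involution centralises $R$. That factor must be $A$, and so $C=C_0$.

The group $M_2$ centralises a maximal torus of $M_1$. So it lies in a Levi subgroup of semisimple rank at most $5$ if it is $A_5$ or $C_3$, and at most $6$ if it is $E_6$ or $F_4$. It is therefore the derived group $A_5$ or $E_6$ of a Levi subgroup, or the centraliser $C_3$ or $F_4$ of an involutory automorphism of that group.

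By Lemma \ref{tight}, $C$ is $M_2$ or the connected centraliser of an involutory automorphism of $M_2$. Apply Lemma \ref{bmr}(ii) at each step from $G$ down to $C$. As $B$ is $G$-cr, it is $C$-cr. This contradiction proves the first assertion.

The second assertion follows by induction on the number of factors, using Lemma \ref{bmr}(iii) and the fact that tori are $G$-cr.\qed

\subsection{Non-simple semisimple subgroups: Proof of Theorem \ref{T3}}

By Theorem \ref{T2}, $X=YZ$, where $Y$ is a non-$G$-cr simple factor and $Z$ is the product of the others. As $Z$ has rank at least two, $Y$ lies in a Levi subgroup of semisimple rank at most six.

For odd $p$, a non-$G$-cr simple subgroup of rank at least three must be a $C_3$ in $E_8$ with $p=3$ \cite[Theorem 1 and \S3.5]{LT23}. But a $C_3$ in a Levi subgroup of $E_8$ of semisimple rank at most six is conjugate into $E_7$, and so is $G$-cr. Hence $Y$ has rank two.

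Use the notation of \S\ref{nonab} for $Y$, and let $Y$ be given by a cocycle of type $\beta$. By Proposition \ref{key}(iii), $Z\le P_\beta$, and the image of $Z$ in $L_\beta$ lies in $C_\beta$. So $C_\beta$ has a simple factor of rank at least two. From the proof of Theorem \ref{T1}, this forces $G=E_8$, $p=3$ and $Y=A_2$, with two possibilities.

\underline{$Y$ is in the row $A_5$.} Then $C_\beta'=A_2$ and $L_\beta'=E_7$. So $\bar X=A_2\bar Y\le A_2A_5$. This is $E_7$-ir, since it contains the $E_7$-ir subgroups of Lemma \ref{lir}. We have $H^1(X,V_{56})=K$, and \S\ref{single} gives one class.

\underline{$Y$ is in the row $D_4$.} Then $L_\beta'=D_7$, and $C_\beta'=B_3$ acts on the orthogonal complement of $J$ in $V_{14}$. Projecting further to a Levi subgroup of $B_3$, we find that $\bar X$ acts on $V_{14}$ as $(J,K)+(K,N)$. Here $N$ is a semisimple orthogonal $Z$-module of dimension seven. As $Z$ has no factor $A_1$, the pair $(Z,N)$ is one of
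\[(A_2,\ 10+01+00),\quad(B_2,\ 10+00+00),\quad(A_3,\ 010+000),\quad(B_3,\ 100),\quad(G_2,\ 10),\quad(A_2,\ 11).\]
These are the last six rows of the table. We now apply \S\ref{general} to $X$ itself, using \S\ref{shapes} and the K\"unneth formula.

In the first case $L'=D_4A_2$, and $\Omega$ is the set of roots of $C=A_2$. There are two classes, as in the first paragraph of \S\ref{d4a2}.

For $Z=B_2$ we have $L'=D_6$, and the half-spin modules restrict as $(J+K,01)$. So $\Omega=\{(\pm1,\pm1)\}$, and $C=A_1A_1$ has roots $(\pm2,0)$ and $(0,\pm2)$. A support of size two gives the natural module for $C_\beta'=A_1$, so is not balanced. The single weights give one class.

For $Z=A_3$ or $B_3$ we have $L'=D_7$, and $\g_1$ is $(J+K,100+001)$ or $(J+K,001)$. So $\Omega=\{\pm2\}$, with $\dim\V_2=1$. The module $V_{14}$ determines $\phi_0$ up to $L$-conjugacy, so some element of $\hat C$ inverts $S$. There is one class in each case.

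For $Z=G_2$ we have $\g_1=(J+K,10+00)$. So $C=A_1$, the spaces $\V_1$ and $\V_2$ have dimension one, and $H^2(X,\g_2)=0$. By Remark \ref{sl2}, the non-zero vectors of $\V_1$ are rigid. The types $1$ and $2$ give one class each.

The last case was done in \S\ref{d7}.\qed

\subsection{Proofs of Corollaries \ref{C4} and \ref{C5}}

Corollary \ref{C4} follows from Theorems \ref{T1} and \ref{T3} and the result of \cite{LT23} just quoted.

For Corollary \ref{C5}, let $X=YZ$ be given by the cocycle $\gamma_{v,w}$ of \S\ref{d7}, where $v=(v_1,v_2)$ and $v_1v_2\ne0$. The class of $X$ determines $v_1/v_2$ up to sign and inversion, so these subgroups form infinitely many classes. By Proposition \ref{key}(iii), $C_G(X)\le SQ$. No non-trivial element of $S$ fixes $v$, so $C_G(X)\le Q$.

The restriction of $\gamma_{v,w}$ to $Y$ has as leading term a non-zero $G_2$-fixed vector in the spin module of \S\ref{d4}. This vector is non-singular, hence balanced. So $Y$ is non-$G$-cr, and likewise so is $Z$.

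Suppose that $X$ lies in a reductive maximal connected subgroup $M$. As $C_G(X)$ is unipotent, $M$ is $A_2E_6$, $G_2F_4$, $F_4$ or $A_8$.

In the first two cases, one factor of $X$, say $Y$, projects non-trivially to the factor $A_2$ or $G_2$. Then $Z$ lies in the other factor, which is contained in a Levi subgroup $E_6$. By Theorem \ref{T3} for $E_6$, the projection of $Y$ to that factor is trivial. So $Y$ is a Levi subgroup $A_2$, or lies in $G_2\le D_4$ and acts semisimply on $V_8$. Either way $Y$ is $G$-cr, a contradiction.

The group $F_4$ has one class of subgroups $A_2A_2$. If $M=A_8$, then $X$ acts indecomposably on $V_9$, with both factors acting non-trivially. If $V_9$ were reducible, its composition factors would have dimensions $1$, $3$ or $6$. By Lemma \ref{sl3}(i) there are no extensions between these. So $X$ is the image of $SL_3\otimes SL_3$, which gives one class.

Thus at most two of our infinitely many classes meet a reductive maximal connected subgroup.\qed

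{\footnotesize
\begin{thebibliography}{BMRT13}
\setlength{\itemsep}{0pt}\setlength{\parskip}{0pt}
\bibitem[ABS90]{ABS90} H. Azad, M. Barry and G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra 18 (1990), 551--562.
\bibitem[BMR05]{BMR05} M. Bate, B. Martin and G. R\"ohrle, \emph{A geometric approach to complete reducibility}, Invent. Math. 161 (2005), 177--218.
\bibitem[BMR08]{BMR08} M. Bate, B. Martin and G. R\"ohrle, \emph{Complete reducibility and commuting subgroups}, J. Reine Angew. Math. 621 (2008), 213--235.
\bibitem[BMRT13]{BMRT13} M. Bate, B. Martin, G. R\"ohrle and R. Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem[CST]{CST} D. A. Craven, D. I. Stewart and A. R. Thomas, \emph{A new maximal subgroup of $E_8$ in characteristic $3$}, arXiv:2103.12148.
\bibitem[Hes78]{Hes78} W. H. Hesselink, \emph{Uniform instability in reductive groups}, J. Reine Angew. Math. 303/304 (1978).
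\bibitem[Jan03]{Jan03} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Kem78]{Kem78} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem[Kir84]{Kir84} F. C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.
\bibitem[Kos10]{Kos10} B. Kostant, \emph{Root systems for Levi factors and Borel--de Siebenthal theory}, in Symmetry and Spaces, Progr. Math. 278, 2010.
\bibitem[LS96]{LS96} M. W. Liebeck and G. M. Seitz, \emph{Reductive subgroups of exceptional algebraic groups}, Mem. Amer. Math. Soc. 121 (1996).
\bibitem[LS04]{LS04} M. W. Liebeck and G. M. Seitz, \emph{The maximal subgroups of positive dimension in exceptional algebraic groups}, Mem. Amer. Math. Soc. 169 (2004).
\bibitem[LST]{LST} A. J. Litterick, D. I. Stewart and A. R. Thomas, \emph{Complete reducibility and subgroups of exceptional algebraic groups}, arXiv:2209.11310.
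\bibitem[LT18]{LT18} A. J. Litterick and A. R. Thomas, \emph{Complete reducibility in good characteristic}, Trans. Amer. Math. Soc. 370 (2018), 5279--5340.
\bibitem[LT19]{LT19} A. J. Litterick and A. R. Thomas, \emph{Reducible subgroups of exceptional algebraic groups}, J. Pure Appl. Algebra 223 (2019), 2489--2529.
\bibitem[LT23]{LT23} A. J. Litterick and A. R. Thomas, \emph{Complete reducibility in bad characteristic}, arXiv:2304.08388.
\bibitem[L\"ub01]{Lub01} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. 4 (2001), 135--169.
\bibitem[Ste10]{Ste10} D. I. Stewart, \emph{$G$-complete reducibility and the exceptional algebraic groups}, PhD thesis, Imperial College London, arXiv:1011.4835.
\bibitem[Ste13]{Ste13} D. I. Stewart, \emph{Non-$G$-completely reducible subgroups of the exceptional algebraic groups}, Int. Math. Res. Not. (2013); arXiv:1201.5310.
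\bibitem[Tho15]{Tho15} A. R. Thomas, \emph{Simple irreducible subgroups of exceptional algebraic groups}, J. Algebra 423 (2015); arXiv:1310.2563.
\bibitem[Tho21]{Tho21} A. R. Thomas, \emph{The irreducible subgroups of exceptional algebraic groups}, Mem. Amer. Math. Soc. 268; arXiv:1608.05103.
\end{thebibliography}}
\end{document}
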